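\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[A-priori bounds without iteration]{A-priori bounds without iteration for nonlinear problems involving the fractional $p(\cdot)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35D30, 35J20, 35R11, 46E35}
\keywords{Fractional $p(\cdot)$-Laplacian; variable exponents; a-priori bounds; imbeddings; small solutions}

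\begin{abstract}
We give a short proof of the a-priori bound of Ho and Kim for subcritical problems involving the fractional $p(\cdot)$-Laplacian, and we remove their logarithmic condition on the exponent. The proof consists of one elementary pointwise estimate and one test function. The compact imbedding on bounded domains and the existence of infinitely many small solutions are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal equations with variable exponents have received much attention since U. Kaufmann, J. D. Rossi and R. Vidal \cite{KRV} introduced the corresponding fractional Sobolev spaces. A basic question about these equations is whether their weak solutions are bounded. We study it for the problem
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^s_{p(x)}u=f(x,u) & \text{in } \Omega,\\
u=0 & \text{in } \R^N\setminus\Omega.
\end{cases}
\end{equation}
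Throughout the paper, $\Omega\subset\R^N$ ($N\ge2$) is a bounded Lipschitz domain, $s\in(0,1)$, and $p\in C(\R^N\times\R^N)$ is a symmetric function with
\[
1<p^-:=\inf p\le p^+:=\sup p<\frac Ns .
\]
The Carath\'eodory function $f$ grows at most like $|u|^{q(x)-1}$ for a subcritical exponent $q$, and
\[
(-\Delta)^s_{p(x)}u(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{N+sp(x,y)}}\diff y .
\]

The main theorem of K. Ho and Y.-H. Kim \cite[Theorem 4.2]{HK} bounds the $L^\infty$-norm of a weak solution of \eqref{eq} by positive powers of a variable exponent Lebesgue norm. It assumes that
\begin{equation}\label{LH}
\inf_{\e>0}\ \sup_{0<|x-y|<1/2}\Big(p(x,y)-\inf_{B_\e(x,y)}p\Big)\log\frac1{|x-y|}<\infty .
\end{equation}
Their proof localizes with a partition of unity, freezes the exponent on each piece by means of \eqref{LH}, applies the fractional Sobolev inequality, and ends with a De Giorgi iteration. For the homogeneous equation, J. Chaker and M. Kim \cite{CK} later proved local boundedness for merely continuous $p$, again by De Giorgi iteration; see also J. Ok \cite{Ok}.

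Our first aim is to prove the theorem of Ho and Kim without any of these four steps, and without \eqref{LH}. The idea is as follows. Let $u(x)=t>0$, and consider a ball about $x$ whose radius is a small multiple of a suitable power of $t$. If $u>t/2$ on half of this ball, then $t$ is controlled by $\int_\Omega|u|^{q(y)}\diff y$. Otherwise, the points where $u\le t/2$ contribute more to the operator at $x$ than $f(x,t)$ can balance. This alternative is Lemma~\ref{key}. When the equation is tested with $(u-k)_+$, all other pairs of points contribute with a favorable sign, and $u\le k$ follows for an explicit level $k$.

For linear nonlocal operators, proofs of boundedness that avoid iteration are already known. P. A. Feulefack, S. Jarohs and T. Weth \cite{FJW} bounded Dirichlet eigenfunctions by splitting the kernel at a fixed small radius; see also \cite{JKW}. The work closest to ours is that of R. Arora and S. Jarohs \cite{AJ}, who treat semilinear equations with general kernels up to critical growth. They also test with $(u-k)_+$ and absorb the reaction term, estimating the energy level by level through the layer-cake formula and the rearrangement of the kernel, and they derive an imbedding from the same mechanism. The strategy of a single truncation is thus due to these authors. What we add is a pointwise estimate on a single ball, which applies to a nonlinear operator with variable exponent and yields the quantitative bound of \cite{HK}.

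That estimate has its own predecessors for constant exponents. It is akin to the nonlinear lower bounds of P. Constantin and V. Vicol \cite{CV}, and to the lower bound for the integral of the kernel over the complement of a set, used by O. Savin and E. Valdinoci \cite{SV} (see \cite[Lemma 6.1]{DPV}). A radius that depends on the point is the device of H. Brezis's elementary proof of the fractional Sobolev inequality (see \cite[Chapter 15]{Po}). The interaction between high and low values of a solution is also central in M. Cozzi's work \cite{Co}.

Our second aim is to recover two companion results of \cite{HK}. The subcritical imbedding on $\Omega$, which makes the right-hand side of the a-priori bound finite, follows from Lemma~\ref{key} in a few lines. Hence we quote neither a Sobolev inequality nor a result of \cite{HK}. The existence of infinitely many small solutions then follows, now without \eqref{LH}, by the truncation method of Z.-Q. Wang \cite{W}, which was also used in \cite{HK}.

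Section 2 fixes the notation. Section 3 contains the pointwise estimate and the imbeddings. The a-priori bound is proved in Section 4 and applied to small solutions in Section 5.

\section{Lebesgue and fractional Sobolev spaces with variable exponent}

We recall the definitions and a few elementary facts; see \cite{FZ,KRV,BR}. Let $C_+(\ol\Omega)$ be the set of continuous functions $q:\ol\Omega\to(1,\infty)$, and write $q^-:=\min q$ and $q^+:=\max q$. The Banach space $L^{q(\cdot)}(\Omega)$ consists of the measurable functions with $\int_\Omega|u|^{q(x)}\diff x<\infty$. Its norm is
\[
\|u\|_{q(\cdot)}:=\inf\Big\{\lambda>0:\ \int_\Omega|u/\lambda|^{q(x)}\diff x\le1\Big\}.
\]
For $U=\Omega$ or $U=\R^N$, set
\[
\rho_U(u):=\int_U\int_U\frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{N+sp(x,y)}}\diff x\diff y,
\qquad [u]_U:=\inf\{\lambda>0:\ \rho_U(u/\lambda)\le1\}.
\]
The definitions give
\begin{gather}
\min\big\{\|u\|_{q(\cdot)}^{q^-},\|u\|_{q(\cdot)}^{q^+}\big\}\le\int_\Omega|u|^{q(x)}\diff x\le\max\big\{\|u\|_{q(\cdot)}^{q^-},\|u\|_{q(\cdot)}^{q^+}\big\},\label{mod1}\\
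\min\big\{[u]_U^{p^-},[u]_U^{p^+}\big\}\le\rho_U(u)\le\max\big\{[u]_U^{p^-},[u]_U^{p^+}\big\}.\label{mod2}
\end{gather}
We abbreviate $p(x):=p(x,x)$ and $p_s^*(x):=\frac{Np(x)}{N-sp(x)}$. The spaces
\begin{align*}
W^{s,p(\cdot,\cdot)}(\Omega)&:=\{u\in L^{p(\cdot)}(\Omega):\ \rho_\Omega(u)<\infty\},\\
W_0^{s,p(\cdot,\cdot)}(\Omega)&:=\{u:\R^N\to\R:\ u|_\Omega\in L^{p(\cdot)}(\Omega),\ u=0\text{ in }\R^N\setminus\Omega,\ \rho_{\R^N}(u)<\infty\}
\end{align*}
are Banach spaces with the norms $\|u\|_{p(\cdot)}+[u]_\Omega$ and $\|u\|:=\|u\|_{p(\cdot)}+[u]_{\R^N}$, respectively.

Finally, $B_r(x)$ denotes an open ball, $|S|$ the Lebesgue measure of $S$, and $a_+:=\max\{a,0\}$. A bounded Lipschitz domain satisfies a uniform interior cone condition, so there is $\kappa>0$ such that
\begin{equation}\label{density}
|\Omega\cap B_r(x)|\ge2\kappa r^N\quad\text{for all } x\in\Omega,\ 0<r\le1 .
\end{equation}

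\section{A pointwise estimate and imbeddings of $W^{s,p(\cdot,\cdot)}(\Omega)$}

In this section we fix $q\in C_+(\ol\Omega)$ with $q(x)<p_s^*(x)$ for all $x\in\ol\Omega$. Only the values of $p$ on $\ol\Omega\times\ol\Omega$ play a role. We prove the subcritical imbedding in the following form.

\begin{theorem}\label{imb}
For every $\eta\in(0,1]$ there is $C_\eta>0$ such that each $u\in W^{s,p(\cdot,\cdot)}(\Omega)$ belongs to $L^{q(\cdot)}(\Omega)$ and satisfies
\begin{equation}\label{imb.ineq}
\|u\|_{q(\cdot)}\le\eta\,[u]_\Omega+C_\eta\|u\|_{L^1(\Omega)} .
\end{equation}
\end{theorem}

Both this theorem and the a-priori bound rest on the next lemma. For a measurable function $u:\Omega\to\R$ and a point $x\in\Omega$ with $u(x)>0$, define
\[
\D u(x):=\int_{\{y\in\Omega:\ u(y)\le u(x)/2\}}\frac{(u(x)-u(y))^{p(x,y)-1}}{|x-y|^{N+sp(x,y)}}\diff y\in[0,\infty].
\]

\begin{lemma}\label{key}
There are exponents $0<\alpha<\beta$ and, for each $\Lambda>0$, a constant $K\ge1$ with the following property. If $u\in L^{q(\cdot)}(\Omega)$, $M:=\int_\Omega|u|^{q(y)}\diff y$ and $x\in\Omega$, then
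\[
u(x)>K\max\{M^\alpha,M^\beta\}\quad\Longrightarrow\quad \D u(x)\ge\Lambda\big(1+u(x)^{q(x)-1}\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Choice of the radius.}
The inequality $q(x)<p_s^*(x)$ is equivalent to $p(x)(1+sq(x)/N)>q(x)$. Since $\ol\Omega$ is compact, there is $\e\in(0,\frac12)$ such that the positive function $\theta(x):=(q(x)-2\e)/N$ satisfies $p(x)(1+s\theta(x))>q(x)$ on $\ol\Omega$. By uniform continuity, for all small $\delta\in(0,1)$ we have
\begin{equation}\label{cont}
p(x,y)(1+s\theta(x))\ge q(x)\quad\text{and}\quad q(y)\ge q(x)-\e
\qquad\text{for } x,y\in\ol\Omega,\ |x-y|<\delta .
\end{equation}
Fix such a $\delta$ with $\kappa2^{-p^+}\delta^{-s}\ge\Lambda$, and put
\[
\alpha:=\frac1{q^++N/s},\qquad\beta:=\frac1\e,\qquad A:=\frac{2^{q^+}}{\kappa\delta^N},\qquad K:=(1+A)^\beta .
\]
Let $t:=u(x)>K\max\{M^\alpha,M^\beta\}$, and define $r\in(0,\delta]$ by
\[
r:=\delta\,t^{1/s}\ \ \text{if } t\le1,\qquad r:=\delta\,t^{-\theta(x)}\ \ \text{if } t>1 .
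\]
Then, for every $y\in\Omega\cap B_r(x)$,
\begin{equation}\label{radius}
\frac{t^{p(x,y)-1}}{r^{sp(x,y)}}\ge\delta^{-s}\max\{1,t^{q(x)-1}\}
\qquad\text{and}\qquad
r^Nt^{q(y)}\ge\delta^N\min\{t^{1/\alpha},t^{1/\beta}\}.
\end{equation}
Indeed, for $t\le1$ the two left-hand sides equal $\delta^{-sp(x,y)}t^{-1}$ and $\delta^Nt^{q(y)+N/s}$. For $t>1$ they equal $\delta^{-sp(x,y)}t^{p(x,y)(1+s\theta(x))-1}$ and $\delta^Nt^{q(y)-q(x)+2\e}$, and \eqref{cont} applies.

\smallskip
\textbf{Step 2. The alternative.}
Split $\Omega\cap B_r(x)$ into the set $H$ where $u>t/2$ and the set $L$ where $u\le t/2$. If $|H|\ge\kappa r^N$, then the second inequality in \eqref{radius} gives
\[
M\ge\int_H(t/2)^{q(y)}\diff y\ge A^{-1}\min\{t^{1/\alpha},t^{1/\beta}\}.
\]
Thus $t\le\max\{(AM)^\alpha,(AM)^\beta\}\le K\max\{M^\alpha,M^\beta\}$, contrary to our assumption. Hence $|L|\ge\kappa r^N$ by \eqref{density}, and the first inequality in \eqref{radius} gives
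\[
\D u(x)\ge\int_L\frac{(t/2)^{p(x,y)-1}}{r^{N+sp(x,y)}}\diff y
\ge\kappa2^{1-p^+}\delta^{-s}\max\{1,t^{q(x)-1}\}\ge\Lambda\big(1+t^{q(x)-1}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{imb}]
Replacing $u$ by $\min\{|u|,n\}$ does not increase the right-hand side of \eqref{imb.ineq}. By monotone convergence we may therefore assume that $u$ is bounded and nonnegative. By homogeneity we may take $\|u\|_{q(\cdot)}=1$, so that $M=1$. We may also assume $\eta[u]_\Omega<1$, and then $\rho_\Omega(u)\le\eta^{-p^+}$ by \eqref{mod2}.

Apply Lemma~\ref{key} with $\Lambda=4\eta^{-p^+}$. Wherever $u(x)>K$,
\[
\int_\Omega\frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{N+sp(x,y)}}\diff y\ge\frac{u(x)}2\,\D u(x)\ge2\eta^{-p^+}u(x)^{q(x)} .
\]
Integrating, we get $\int_{\{u>K\}}u^{q(x)}\diff x\le\frac12$. Therefore
$\frac12\le\int_{\{u\le K\}}u^{q(x)}\diff x\le K^{q^+}\|u\|_{L^1(\Omega)}$,
and \eqref{imb.ineq} holds with $C_\eta=2K^{q^+}$.
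\end{proof}

The compactness statement of \cite[Theorem 3.2]{HK} follows as well. It will not be needed until Section 5.

\begin{corollary}\label{compact}
The imbedding $W^{s,p(\cdot,\cdot)}(\Omega)\hookrightarrow L^{q(\cdot)}(\Omega)$ is compact.
\end{corollary}

\begin{proof}
For $0<r\le1$, let $T_ru(x)$ be the mean of $u$ over $\Omega\cap B_r(x)$. Using \eqref{density} and the inequality $a\le1+a^{p(x,y)}$ with $a=|u(x)-u(y)|/r^s$, we find
\begin{equation}\label{mean}
\|u-T_ru\|_{L^1(\Omega)}\le r^s\Big(|\Omega|+\frac{\rho_\Omega(u)}{2\kappa}\Big).
\end{equation}
A bounded sequence in $W^{s,p(\cdot,\cdot)}(\Omega)$ has a subsequence $\{u_n\}$ that converges weakly in $L^{p^-}(\Omega)$. For fixed $r$, the functions $T_ru_n$ are uniformly bounded and converge pointwise, hence in $L^1(\Omega)$. As $r$ is arbitrary, \eqref{mean} shows that $\{u_n\}$ is a Cauchy sequence in $L^1(\Omega)$. As $\eta$ is arbitrary, \eqref{imb.ineq} shows that it is a Cauchy sequence in $L^{q(\cdot)}(\Omega)$.
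\end{proof}

\section{A-priori bounds for weak solutions}

We turn to problem \eqref{eq} under the following assumption.
\begin{itemize}
\item[(F1)] $f:\Omega\times\R\to\R$ is a Carath\'eodory function, and there are $C_0>0$ and $q\in C_+(\ol\Omega)$, with $q<p_s^*$ on $\ol\Omega$, such that
\[
|f(x,t)|\le C_0\big(1+|t|^{q(x)-1}\big)\quad\text{for a.e. } x\in\Omega\text{ and all } t\in\R .
\]
\end{itemize}
By Theorem~\ref{imb} and Young's inequality, the integrals in the next definition converge.

\begin{definition}\label{def}
A function $u\in W_0^{s,p(\cdot,\cdot)}(\Omega)$ is a \emph{weak solution} of \eqref{eq} if, for every $v\in W_0^{s,p(\cdot,\cdot)}(\Omega)$,
\begin{equation}\label{weak}
\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+sp(x,y)}}\diff y\diff x=\int_\Omega f(x,u)v\diff x .
\end{equation}
\end{definition}

We can now state the main result.

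\begin{theorem}\label{main}
Assume \textup{(F1)}. There are positive constants $C,\tau_1,\tau_2$, depending only on $\Omega$, $s$, $p$, $q$ and $C_0$, such that every weak solution $u$ of \eqref{eq} belongs to $L^\infty(\Omega)$ and
\begin{equation}\label{bound}
\|u\|_{L^\infty(\Omega)}\le C\max\big\{\|u\|_{q(\cdot)}^{\tau_1},\|u\|_{q(\cdot)}^{\tau_2}\big\}.
\end{equation}
The same statement holds with $\widetilde q(x):=\max\{p(x),q(x)\}$ in place of $q(x)$ in \eqref{bound}.
\end{theorem}

\begin{remark}
The version with $\widetilde q$ is \cite[Theorem 4.2]{HK} without the hypothesis \eqref{LH}. That hypothesis forces $p(x,x)$ to be constant. Indeed, suppose that the supremum in \eqref{LH} is finite for some $\e$, and let $(z,z)\in B_\e(x,x)$. Letting $y\to x$ gives $p(x,x)\le p(z,z)$, and the roles of $x$ and $z$ can be exchanged. Theorem~\ref{main} allows exponents that vary along the diagonal, such as $p(x,y)=2+\frac14(\sin x_1+\sin y_1)$ when $s<2N/5$.
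\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{imb}, $M:=\int_\Omega|u|^{q(x)}\diff x$ is finite. Take $\alpha,\beta,K$ from Lemma~\ref{key} with $\Lambda=4C_0$, and set
\[
k:=K\max\{M^\alpha,M^\beta\},\qquad v:=(u-k)_+ .
\]
The map $t\mapsto(t-k)_+$ is $1$-Lipschitz and vanishes at $0$, so $v\in W_0^{s,p(\cdot,\cdot)}(\Omega)$. The map is also nondecreasing, so the integrand on the left of \eqref{weak} is nonnegative. We keep only the pairs $(x,y)\in\Omega\times\Omega$ with $u(x)>k$ and $u(y)\le u(x)/2$. For these pairs,
\[
v(y)\le\Big(\frac{u(x)}2-k\Big)_+\le\frac{v(x)}2,\qquad\text{and so}\qquad v(x)-v(y)\ge\frac{v(x)}2 .
\]
Let $J:=\int_{\{u>k\}}(1+u^{q(x)-1})v\diff x$, and note that $J\le\|u\|_{L^1(\Omega)}+M<\infty$. Lemma~\ref{key}, \eqref{weak} and (F1) give, in this order,
\[
2C_0J\le\frac12\int_{\{u>k\}}v\,\D u\diff x\le\int_\Omega f(x,u)v\diff x\le C_0J .
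\]
Hence $J=0$, that is, $u\le k$ a.e. The function $-u$ solves \eqref{eq} with the nonlinearity $-f(x,-t)$, which satisfies (F1) with the same $C_0$ and $q$. Consequently
\[
\|u\|_{L^\infty(\Omega)}\le K\max\{M^\alpha,M^\beta\}.
\]
By \eqref{mod1}, this implies \eqref{bound} with $C=K$, $\tau_1=\alpha q^-$ and $\tau_2=\beta q^+$. The last assertion follows because (F1) also holds with $(2C_0,\widetilde q\,)$ in place of $(C_0,q)$.
\end{proof}

\section{Application to the multiplicity of solutions}

We apply Theorem~\ref{main} to the problem
\begin{equation}\label{eq2}
\begin{cases}
(-\Delta)^s_{p(x)}u+|u|^{p(x)-2}u=f(x,u) & \text{in } \Omega,\\
u=0 & \text{in } \R^N\setminus\Omega.
\end{cases}
\end{equation}
Its weak solutions are given by Definition~\ref{def} with the nonlinearity $f(x,t)-|t|^{p(x)-2}t$. Writing $F(x,t):=\int_0^tf(x,\tau)\diff\tau$, we add two assumptions near $t=0$.
\begin{itemize}
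\item[(F2)] There is $t_0>0$ such that $f(x,-t)=-f(x,t)$ and $p^-F(x,t)>f(x,t)t$ for a.e. $x\in\Omega$ and all $0<|t|<t_0$.
\item[(F3)] $f(x,t)/(|t|^{p^--2}t)\to+\infty$ as $t\to0$, uniformly for a.e. $x\in\Omega$.
\end{itemize}
The following is \cite[Theorem 5.1]{HK}, again without \eqref{LH}.

\begin{theorem}\label{mult}
Under \textup{(F1)--(F3)}, problem \eqref{eq2} has nontrivial weak solutions $u_n$, $n\in\mathbb N$, such that $\|u_n\|_{L^\infty(\Omega)}\to0$.
\end{theorem}

We use a classical form of Clark's theorem.

\begin{lemma}[\cite{He,W}]\label{clark}
Let $X$ be a Banach space. Let $I\in C^1(X,\R)$ be even and bounded from below, with $I(0)=0$, and let $I$ satisfy the Palais--Smale condition. Suppose that for each $n\in\mathbb N$ there are an $n$-dimensional subspace $X_n$ and $r_n>0$ with $\sup\{I(u):u\in X_n,\ \|u\|=r_n\}<0$. Then $I$ has a sequence of negative critical values tending to $0$.
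\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mult}]
\textbf{Step 1. Truncation.}
By (F3), choose $t_1\in(0,t_0)$ with $f(x,t_1)>0$ for a.e. $x$. Set
\[
g(x,t):=f\big(x,\max\{-t_1,\min\{t,t_1\}\}\big),\qquad G(x,t):=\int_0^tg(x,\tau)\diff\tau .
\]
Then $g$ is bounded and odd in $t$. The even function $t\mapsto p^-G(x,t)-g(x,t)t$ is positive on $(0,t_1]$ by (F2), and it is affine on $[t_1,\infty)$ with slope $(p^--1)f(x,t_1)>0$. Thus
\begin{equation}\label{sign}
p^-G(x,t)-g(x,t)t>0\quad\text{for a.e. } x\in\Omega\text{ and all } t\ne0 .
\end{equation}
On $X:=W_0^{s,p(\cdot,\cdot)}(\Omega)$ define $I(u):=\Phi(u)-\int_\Omega G(x,u)\diff x$, where
\[
\Phi(u):=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^{p(x,y)}}{p(x,y)|x-y|^{N+sp(x,y)}}\diff x\diff y+\int_\Omega\frac{|u|^{p(x)}}{p(x)}\diff x .
\]
As usual, dominated convergence and H\"older's inequality show that $\Phi$ and $I$ are of class $C^1$. The critical points of $I$ are the weak solutions of \eqref{eq2} with $g$ in place of $f$. Moreover, $\Phi$ is convex, $I$ is even and $I(0)=0$. By \eqref{mod1} and \eqref{mod2},
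\begin{equation}\label{Phi}
\frac1{p^+2^{p^+}}\min\{\|u\|^{p^-},\|u\|^{p^+}\}\le\Phi(u)\le2\max\{\|u\|^{p^-},\|u\|^{p^+}\}.
\end{equation}
Since $G$ grows at most linearly and $p^->1$, the functional $I$ is coercive and bounded from below.

\smallskip
\textbf{Step 2. The remaining hypotheses of Lemma~\ref{clark}.}
A Palais--Smale sequence $\{u_n\}$ is bounded, by coercivity. By Corollary~\ref{compact}, a subsequence converges in $L^1(\Omega)$ and a.e. to a function $u$, and $u\in X$ by Fatou's lemma. Convexity gives
\[
\Phi(u_n)-\Phi(u)\le\langle I'(u_n),u_n-u\rangle+\int_\Omega g(x,u_n)(u_n-u)\diff x\to0 .
\]
The integrands of $2^{p^+}(\Phi(u_n)+\Phi(u))-\Phi(u_n-u)$ are nonnegative, so Fatou's lemma now yields
\[
2^{p^++1}\Phi(u)\le2^{p^++1}\Phi(u)-\limsup_{n\to\infty}\Phi(u_n-u).
\]
Hence $u_n\to u$ in $X$ by \eqref{Phi}, and the Palais--Smale condition holds.

Next, let $X_n$ be an $n$-dimensional subspace of $C_c^\infty(\Omega)\subset X$. The norms of $X$, $L^\infty(\Omega)$ and $L^{p^-}(\Omega)$ are equivalent on $X_n$. So (F3) gives $\int_\Omega G(x,u)\diff x\ge3\|u\|^{p^-}$ for all $u\in X_n$ with $\|u\|=r_n$, provided that $r_n\in(0,1)$ is small. For these $u$ we have $I(u)\le-r_n^{p^-}$ by \eqref{Phi}.

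\smallskip
\textbf{Step 3. Small solutions.}
Lemma~\ref{clark} provides critical points $u_n\ne0$ with $I(u_n)\to0$. Along a subsequence, $u_n\to u$ in $X$, where $I(u)=0$ and $I'(u)=0$. Since $\langle\Phi'(u),u\rangle\ge p^-\Phi(u)$,
\[
0=\langle I'(u),u\rangle-p^-I(u)\ge\int_\Omega\big(p^-G(x,u)-g(x,u)u\big)\diff x ,
\]
and \eqref{sign} forces $u=0$. In particular, $\|u_n\|_{p(\cdot)}\to0$. The nonlinearity $g(x,t)-|t|^{p(x)-2}t$ satisfies (F1) with $q(x)=p(x)$, so Theorem~\ref{main} gives $\|u_n\|_{L^\infty(\Omega)}\to0$. For large $n$ we then have $g(x,u_n)=f(x,u_n)$, and $u_n$ solves \eqref{eq2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} R. Arora, S. Jarohs, \emph{Nonlocal Sobolev-Orlicz embeddings and boundedness of critical nonlocal equations}, preprint (2026), arXiv:2612.03529.

\bibitem{BR} A. Bahrouni, V. D. R\u{a}dulescu, \emph{On a new fractional Sobolev space and applications to nonlocal variational problems with variable exponent}, Discrete Contin. Dyn. Syst. Ser. S 11 (2018), 379--389.

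\bibitem{CK} J. Chaker, M. Kim, \emph{Local regularity for nonlocal equations with variable exponents}, arXiv:2107.06043.

\bibitem{CV} P. Constantin, V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem{Co} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FZ} X. Fan, D. Zhao, \emph{On the spaces $L^{p(x)}(\Omega)$ and $W^{m,p(x)}(\Omega)$}, J. Math. Anal. Appl. 263 (2001), 424--446.

\bibitem{FJW} P. A. Feulefack, S. Jarohs, T. Weth, \emph{Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian}, arXiv:2010.10448.

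\bibitem{He} H.-P. Heinz, \emph{Free Ljusternik--Schnirelman theory and the bifurcation diagrams of certain singular nonlinear problems}, J. Differential Equations 66 (1987), 263--300.

\bibitem{HK} K. Ho, Y.-H. Kim, \emph{A-priori bounds and multiplicity of solutions for nonlinear elliptic problems involving the fractional $p(\cdot)$-Laplacian}, Nonlinear Anal. 188 (2019), 179--201; arXiv:1810.04818.

\bibitem{JKW} S. Jarohs, M. Kassmann, T. Weth, \emph{Continuity of solutions to equations with weakly singular nonlocal operators}, arXiv:2311.15337.

\bibitem{KRV} U. Kaufmann, J. D. Rossi, R. Vidal, \emph{Fractional Sobolev spaces with variable exponents and fractional $p(x)$-Laplacians}, Electron. J. Qual. Theory Differ. Equ. 2017, Paper No. 76.

\bibitem{Ok} J. Ok, \emph{Local H\"older regularity for nonlocal equations with variable powers}, arXiv:2107.06611.

\bibitem{Po} A. C. Ponce, \emph{Elliptic PDEs, Measures and Capacities}, EMS Tracts in Mathematics 23, European Mathematical Society, Z\"urich, 2016.

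\bibitem{SV} O. Savin, E. Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. 43 (2011), 2675--2687.

\bibitem{W} Z.-Q. Wang, \emph{Nonlinear boundary value problems with concave nonlinearities near the origin}, NoDEA Nonlinear Differential Equations Appl. 8 (2001), 15--33.

\end{thebibliography}

\end{document}
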